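\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\renewcommand{\tilde}{\widetilde}
\newcommand{\R}{\mathbb R}
\newcommand{\bbH}{\mathbb H}
\newcommand{\E}{\mathbf E}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}

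\title[Generic periodicity in the kinetic FitzHugh-Nagumo model]{Global dynamics and generic periodicity in the kinetic mean-field FitzHugh-Nagumo model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study an infinite population of FitzHugh-Nagumo neurons in which noise and mean-field coupling act on the voltage only. Lu\c con and Poquet showed that, when the local dynamics is slow, a hyperbolic attracting cycle of a reduced planar system gives rise to a periodic solution that attracts a small neighborhood. We describe the long-time behavior of all solutions with a finite second moment, in a regime that covers slow local dynamics, strong coupling and small noise. We prove a Poincar\'e-Bendixson theorem, with no hypothesis on the reduced system. Under an explicit condition on the parameters, the solutions issued from an open and dense set of initial laws converge to non-constant periodic orbits. Near a hyperbolic cycle we obtain exponential convergence with asymptotic phase and uniform constants, on a basin that grows as the dynamics slows down.
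\end{abstract}

\maketitle

\section{Introduction}

\subsection{The kinetic mean-field FitzHugh-Nagumo equation}
This paper deals with the long-time behavior of the McKean-Vlasov equation
\begin{equation}\label{eq:orig}
\left\{\begin{array}{l}
\dd X_t=\delta\big(X_t-\frac{X_t^3}{3}-Y_t\big)\dd t-K\big(X_t-\E[X_t]\big)\dd t+\sqrt2\,\sigma\dd B_t,\\[2pt]
\dd Y_t=\frac{\delta}{c}\big(X_t+a-bY_t\big)\dd t,
\end{array}\right.
\end{equation}
where $a\in\R$, $b,c,\delta,K>0$, $\sigma\ge0$ and $B$ is a real Brownian motion. It describes the voltage $X$ and the recovery variable $Y$ of a typical neuron in a large network with electrical synapses. The equation is called kinetic because $Y$ feels neither the noise nor the coupling.

The law of $(X_t,Y_t)$ may oscillate even when an isolated neuron is at rest. This was proved by Lu\c con and Poquet \cite{LP}, who constructed for small $\delta$ a periodic solution that attracts initial laws lying within a distance of order $\delta$. The question we address is what happens to all the other initial laws.

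\subsection{Slow-fast reduction and the small parameter}
Set
\[
k=\frac K\delta,\qquad u=\frac{\sigma^2}{K},\qquad \beta=\frac bc .
\]
From now on time is measured in units of $1/\delta$, so that \eqref{eq:orig} becomes
\begin{equation}\label{eq:MV}
\left\{\begin{array}{l}
\dd X_t=\big(X_t-\frac{X_t^3}{3}-Y_t\big)\dd t-k\big(X_t-\E[X_t]\big)\dd t+\sqrt{2uk}\dd B_t,\\[2pt]
c\dd Y_t=\big(X_t+a-bY_t\big)\dd t .
\end{array}\right.
\end{equation}
We write $\mu_t=S_t\mu_0$ for the law of $(X_t,Y_t)$ and $m_t=m(\mu_t)=(x_t,y_t)$ for its mean. Following \cite{LP}, we compare the centered process with the stationary solution $Z=(Z^x,Z^y)$ of
\begin{equation}\label{eq:Z}
\dd Z^x_t=-kZ^x_t\dd t+\sqrt{2uk}\dd B_t,\qquad c\dd Z^y_t=(Z^x_t-bZ^y_t)\dd t .
\end{equation}
This process is centered and Gaussian, with $\Var(Z^x_t)=u$ and $\Var(Z^y_t)\le u/b^2$. Let $q_z$ be the law of $z+Z_t$. If $\mu_t$ were equal to $q_{m_t}$, the mean would follow the planar vector field
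\begin{equation}\label{eq:Fu}
F_u(x,y)=\Big((1-u)x-\frac{x^3}{3}-y,\ \frac{x+a-by}{c}\Big).
\end{equation}

We will see that, at large times, the error made in this reduction is of order $u/k=\delta\sigma^2/K^2$. We therefore fix once and for all $a,b,c$ and a number $k_0>1+\beta$, and we always assume
\begin{equation}\label{eq:k0}
k\ge k_0 .
\end{equation}
Given a reference value $\bar u\ge0$, we write $F=F_{\bar u}$, we denote by $\phi_t$ the flow of $F$, and we take as small parameter
\begin{equation}\label{eq:eps}
\eps=\frac uk+|u-\bar u| .
\end{equation}

\begin{rem}\label{rem:regimes}
The parameter $\eps$ tends to $0$ in each of the following limits, the other parameters of \eqref{eq:orig} being fixed:
\begin{itemize}
\item $\delta\to0$, with $\bar u=u$, which is the regime of \cite{LP};
\item $K\to\infty$, with $\bar u=0$;
\item $\sigma\to0$, with $\bar u=0$, for any $K>(1+b/c)\delta$.
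\end{itemize}
In the last case $\delta/K$ need not be small.
\end{rem}

\subsection{Main results}
We give $\R^2$ the Euclidean norm $|(x,y)|^2=x^2+cy^2$. The space $\cP_2$ of laws with a finite second moment carries the corresponding quadratic Wasserstein distance $W$. A tilde denotes centering, for laws and for random variables, and $\Var(\mu)=\int|z|^2\dd\tilde\mu$. A \emph{cycle} is the orbit in $\cP_2$ of a non-constant periodic solution. Every forward orbit is precompact (Lemma~\ref{lem:basic}), and $\omega(\mu_0)$ denotes the set of its limit points.

The first result makes no assumption on the phase portrait of \eqref{eq:Fu}. In particular it holds uniformly through the bifurcations that occur when $u$ varies.

\begin{theorem}\label{th:PB}
For every $U>0$ there exists $\eps_0>0$ such that, if $u\le U$ and $u/k\le\eps_0$, then for every $\mu_0\in\cP_2$ one of the following holds:
\begin{enumerate}
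\item $\omega(\mu_0)$ is a cycle;
\item $\omega(\mu_0)$ is a union of orbits, defined for all $t\in\R$, that accumulate only on stationary laws as $t\to\pm\infty$.
\end{enumerate}
In particular, a solution that does not accumulate on a stationary law converges to a cycle.
\end{theorem}

The second result strengthens the main theorem of \cite{LP}.

\begin{theorem}\label{th:cycle}
Let $\gamma$ be an asymptotically stable periodic orbit of $F$, of period $T_\gamma$, and let $\cK$ be a compact subset of its basin. Consider initial laws such that
\begin{equation}\label{eq:basin}
m(\mu_0)\in\cK,\qquad \Var(\mu_0)\le\rho_0\sqrt k .
\end{equation}
\begin{enumerate}
\item For every $r>0$ there exist $\eps_0,\rho_0>0$ such that, for $\eps\le\eps_0$, each solution satisfying \eqref{eq:basin} converges to a cycle whose mean stays within distance $r$ of $\gamma$.
\item Suppose that $\gamma$ is hyperbolic, with Floquet exponent $-\lambda<0$, and let $0<\lambda'<\min(\lambda,\beta)$. There exist $\eps_0,\rho_0,C>0$, independent of $k$ and $u$, such that for $\eps\le\eps_0$ there is a periodic solution $(\nu_t)$, of minimal period $T'$ and orbit $\cC$, with
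\begin{equation}\label{eq:location}
|T'-T_\gamma|\le C\eps,\qquad \sup_{0\le t\le T'}W(\nu_t,q_{\gamma_t})\le C\Big(\eps+\frac{\sqrt u}{k}\Big).
\end{equation}
For each $\mu_0$ satisfying \eqref{eq:basin} there is a phase $\theta$ such that
\begin{equation}\label{eq:rate}
W(\mu_t,\nu_{t+\theta})\le Ce^{-\lambda't}\dist_W(\mu_0,\cC),\qquad t\ge0 .
\end{equation}
\end{enumerate}
\end{theorem}

The third result shows that oscillation is the generic behavior in the whole space $\cP_2$.

\begin{theorem}\label{th:generic}
Suppose that $F$ has a single zero $z_*$ and that both eigenvalues of $DF(z_*)$ have positive real part. There exists $\eps_0>0$ such that the following holds for $\eps\le\eps_0$ and $\sigma>0$.
\begin{enumerate}
\item There is exactly one stationary law $\mu_*$ in $\cP_2$. Every solution converges either to $\mu_*$ or to a cycle.
\item The initial laws whose solution converges to a cycle form an open and dense subset of $\cP_2$. If $\mu^1$ is such a law and $\mu^0\in\cP_2$ is arbitrary, then $(1-s)\mu^0+s\mu^1$ is such a law for all but finitely many $s\in[0,1]$.
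\item If moreover $F$ has only one periodic orbit, and this orbit is hyperbolic, then there is exactly one cycle.
\end{enumerate}
\end{theorem}

\begin{rem}\label{rem:explicit}
The hypothesis of Theorem~\ref{th:generic} can be checked by hand. It holds as soon as
\begin{equation}\label{eq:explicit}
b(1-\bar u)<1,\qquad \bar u+\beta<1,\qquad |a|<\tfrac b3x_c^3+\big(1-b(1-\bar u)\big)x_c,
\end{equation}
where $x_c=\sqrt{1-\bar u-\beta}$. Indeed, the zeros of $F$ solve $\frac b3x^3+(1-b(1-\bar u))x=-a$. So there is only one, $|x_*|<x_c$, and $DF(z_*)$ has trace $x_c^2-x_*^2>0$ and positive determinant.

For the excitable neuron $a=\frac13$, $b=1$, $c=10$ considered in \cite{LP}, condition \eqref{eq:explicit} reads $(0.9-\bar u)(0.9+2\bar u)^2>1$. Hence, for every $\sigma^2/K\in[0.12,\,0.7]$ and $\delta/K$ small enough, an open dense set of initial laws leads to periodic oscillations.
\end{rem}

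\subsection{Comments and existing literature}

\subsubsection{On periodic solutions of the mean-field model}
The closest result is the main theorem of \cite{LP}. It assumes that $\delta$ is small and that $\gamma$ is hyperbolic. It applies to laws with a bounded sixth moment at distance $O(\delta)$ from $\cC$, and it gives orbital convergence with a prefactor that diverges as $\delta\to0$. In that regime Theorem~\ref{th:cycle} produces the same cycle. The mean may now start in any compact part of the planar basin, the variance may be of order $\delta^{-1/2}$, no higher moment is needed, and the prefactor is uniform. Theorems~\ref{th:PB} and~\ref{th:generic} have no counterpart in \cite{LP}, nor, to our knowledge, in later work on this model.

The elliptic case, with noise and coupling on both variables, is treated in \cite{LPell}. For non-degenerate noise and a bounded vector field, \cite{LPreg} constructs a smooth isochron map near the cycle, which \cite{LPdiff} uses to prove phase diffusion for the particle system. These results are local and do not cover \eqref{eq:orig}.

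For the kinetic equation, Mischler, Qui\~ninao and Touboul \cite{MQT} proved the existence of stationary laws, and their uniqueness and stability at weak coupling. The limit $K\to\infty$ is studied in \cite{QT,BF,Bl}. These papers prove concentration of the solutions, and periodic solutions at finite $K$ are observed numerically in \cite{QT}. By Remark~\ref{rem:regimes}, our theorems yield such solutions for all large $K$ when the isolated neuron has a stable periodic orbit. Rigorous results on periodic McKean-Vlasov diffusions go back to Scheutzow \cite{Sch}.

\subsubsection{On the method}
The process \eqref{eq:Z}, the synchronous coupling and the separate treatment of the mean and the centered law are taken from \cite{LP}. The idea of using an invariant cone to project limit sets injectively onto a plane is due to R.~A.~Smith \cite{Sm}. It has been developed for cones of rank two in \cite{Sa,FWW,An}, and generic versions are given in \cite{FWW2,NX}.

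These works assume a cone condition on the whole region where the dynamics takes place. We do not have one here. The recovery variable relaxes at the rate $\beta$ however large $k$ is, and the planar flow may contract faster than that. The way out is the identity $\det(DF+\beta I)=1/c$. It implies that such fast contraction can persist only near hyperbolic attractors of $F$ (Lemma~\ref{lem:planar}), where a direct contraction argument applies.

For the density statement in Theorem~\ref{th:generic}, we replace $\E[X_t]$ by a prescribed input. This is a classical device, used for instance in \cite{Co} to study stability. We show that the response is analytic on $L^2(0,\infty)$ and conclude by analytic continuation. This avoids proving backward uniqueness for a degenerate equation.

\subsubsection{On what remains open}
The results are perturbative, and we do not compute $\eps_0$. We do not prove that the periodic orbit of $F$ is unique under \eqref{eq:explicit}, which is why this is a hypothesis in Theorem~\ref{th:generic}(3). The finite particle system is not considered.

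\subsection{Organization of the paper}
Section~\ref{sec:energy} shows that all solutions become nearly Gaussian. In Section~\ref{sec:compare} we compare two such solutions and prove Theorem~\ref{th:cycle}(2). Theorems~\ref{th:PB} and~\ref{th:cycle}(1) are proved in Section~\ref{sec:PB}, and Theorem~\ref{th:generic} in Section~\ref{sec:generic}. The appendix contains the analyticity lemma.

Throughout we assume $\eps\le1$, and $\|\cdot\|_p$ is the $L^p$ norm of a random variable. Constants $C$ may depend on $a,b,c,k_0,\bar u$, on the radius $R$ introduced below and on the planar objects under consideration. They never depend on $k$, $u$ or the small parameter $\rho$. We set $\kappa=k-1-\beta$, so that $k/C\le\kappa\le k$ by \eqref{eq:k0}. For the classical facts on planar flows we refer to \cite{Te}.

\section{Energy estimates and Gaussian approximation}\label{sec:energy}

\subsection{The equation with a prescribed input}
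For a deterministic $j\in L^2_{\rm loc}([0,\infty))$, the \emph{equation with input $j$} is \eqref{eq:MV} with $\E[X_t]$ replaced by $j_t$. We drive $Z$ by the same Brownian motion. The initial values are independent of $B$ and are otherwise coupled arbitrarily. Put
\[
g_t(x)=Z^x_t-Z^y_t-\tfrac13\big((x+Z^x_t)^3-x^3\big),
\]
so that $\|g_t(x)\|_2\le C\sqrt u$ for bounded $x$. The process $(\hat X,\hat Y)=(X,Y)-Z$ solves the random differential equation
\begin{equation}\label{eq:hat}
\begin{aligned}
\tfrac{\dd}{\dd t}\hat X&=(1-k)\hat X-\hat Y+kj-\tfrac13\big((Z^x+\hat X)^3-(Z^x)^3\big)+g(0),\\
c\,\tfrac{\dd}{\dd t}\hat Y&=\hat X+a-b\hat Y .
\end{aligned}
\end{equation}
We will often use the elementary inequality
\begin{equation}\label{eq:cubic}
v\big((z+v)^3-z^3\big)\ge v^4/4,\qquad z,v\in\R .
\end{equation}
It shows that $H=\hat X^2+c\hat Y^2$ satisfies
\begin{equation}\label{eq:H}
\dot H+\beta H+\tfrac1{12}\hat X^4\le C\big(1+g(0)^2\big)+2k\hat X(j-\hat X).
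\end{equation}
The last term is at most $kj^2/2$. Hence the equation with input $j$ has a unique global solution, and $\E\sup_{[0,T]}H<\infty$ when the initial law is in $\cP_2$.

Consider two solutions with inputs $j,j'$ and the same Brownian motion. Their difference $(P,Q)=(X-X',Y-Y')$ solves
\begin{equation}\label{eq:PQ}
\dot P=(1-k-h)P-Q+k(j-j'),\qquad c\dot Q=P-bQ,
\end{equation}
where $h=\frac13(X^2+XX'+X'^2)\ge0$. Since $k-1\ge\beta$, we get the pathwise bound
\begin{equation}\label{eq:input}
|(P_t,Q_t)|\le e^{-\beta t}|(P_0,Q_0)|+k\int_0^te^{-\beta(t-s)}|j_s-j'_s|\dd s .
\end{equation}

\begin{lemma}\label{lem:basic}
Equation \eqref{eq:MV} defines a continuous semiflow on $\cP_2$ with precompact forward orbits. There is a constant $R_0$ such that
\begin{equation}\label{eq:basic}
W(\mu_t,\mu'_t)\le e^tW(\mu_0,\mu_0'),\qquad \int|z|^2\dd\mu_t\le4e^{-\beta t}\int|z|^2\dd\mu_0+R_0^2-1 .
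\end{equation}
Moreover $\int_0^T\E[X_t^4]\dd t<\infty$, and $\E\sup_{[s,T]}X^4<\infty$ for $0<s<T$. The latter also holds for $s=0$ if $\E[X_0^4]<\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:input} and Picard iteration, the map $j\mapsto\E[X]$ has a unique fixed point in $C([0,T])$. This gives existence and uniqueness, and continuity in time follows by dominated convergence.

For two solutions of \eqref{eq:MV} we have $j-j'=\E[P]$. Then \eqref{eq:PQ} gives $\frac12\frac{\dd}{\dd t}\E|(P,Q)|^2\le\E[P^2]$, which is the first bound in \eqref{eq:basic}. For $j=\E[X]=\E[\hat X]$ the last term of \eqref{eq:H} has nonpositive expectation. So $\E[H_t]\le e^{-\beta t}\E[H_0]+C$, which gives the second bound, and $\int_0^T\E[\hat X^4]<\infty$.

In particular $j$ is bounded. By \eqref{eq:H}, $H_t$ is at most $H_0$ plus a multiple of $\int_0^te^{-\beta(t-s)}(1+g_s(0)^2)\dd s$, and this integral is bounded in $L^2$. Thus $(H_t)_{t\ge0}$ is uniformly integrable and the orbit is precompact.

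Finally, \eqref{eq:hat} and \eqref{eq:cubic} give
\[
\tfrac14\tfrac{\dd}{\dd t}\hat X^4\le-\tfrac1{12}\hat X^6+|\hat X|^3\,|g(0)-\hat Y+kj|\le3\big(g(0)-\hat Y+kj\big)^2 .
\]
Since $\E[\hat X_s^4]<\infty$ for almost every $s$, the last assertions follow.
\end{proof}

\subsection{Distance to the Gaussian laws}
By Lemma~\ref{lem:basic} the mean is absolutely continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$, with
\begin{equation}\label{eq:mean}
\dot m_t=V(\mu_t):=\int F_0\dd\mu_t=F_0(m_t)-(n_t,0),\qquad n_t=x_t\E[\tilde X_t^2]+\tfrac13\E[\tilde X_t^3].
\end{equation}
Note that $|\dot m-F(m)|=|n-\bar ux|$. The centered process $(\xi,\eta)=(\tilde X,\tilde Y)-Z$ solves
\begin{equation}\label{eq:xi}
\begin{aligned}
\dot\xi&=(1-k)\xi-\eta-\tfrac13\big((x+Z^x+\xi)^3-(x+Z^x)^3\big)+g(x)+n,\\
c\dot\eta&=\xi-b\eta .
\end{aligned}
\end{equation}
We set $\cE_t=\|\xi_t\|_2^2+c\|\eta_t\|_2^2$, so that $W(\tilde\mu_t,q_0)^2\le\cE_t$. Fix a radius $R\ge R_0$.

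\begin{lemma}\label{lem:gauss}
\begin{enumerate}
\item Let $\sqrt\eps\le\rho\le1$. Suppose that $\Var(\mu_0)\le\rho\sqrt k$ and that $|m_t|\le R$ on $[0,T]$. Then, for every interval $I\subset[0,T]$ of length at most $1$ and every $t\in[1,T]$,
\[
\int_I|\dot m_s-F(m_s)|\dd s\le C\sqrt\rho,\qquad \|\xi_t\|_4^4\le C\rho ,
\]
where $C$ does not depend on $T$.
\item For every solution, as $t\to\infty$,
\begin{gather*}
\limsup W(\tilde\mu_t,q_0)\le C\frac{\sqrt u}k,\qquad \limsup\|\xi_t\|_4^4\le C\frac uk,\\
\limsup|\dot m_t-F(m_t)|\le C\eps,\qquad \limsup\Var(\mu_t)\le C\sqrt{\eps k}.
\end{gather*}
These limits are uniform for $\mu_0$ in a bounded subset of $\cP_2$, and $C$ does not depend on that subset.
\end{enumerate}
\end{lemma}

\begin{proof}
We first derive three estimates, valid as long as $|m|\le R$. Since $\E[\xi]=0$, equations \eqref{eq:xi} and \eqref{eq:cubic} give
\begin{equation}\label{eq:E0}
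\tfrac12\dot\cE\le-\beta\cE-\kappa\|\xi\|_2^2-\tfrac1{12}\|\xi\|_4^4+C\sqrt u\,\|\xi\|_2 ,
\end{equation}
and therefore
\begin{equation}\label{eq:E}
\dot\cE+2\beta\cE+\kappa\|\xi\|_2^2+\tfrac16\|\xi\|_4^4\le Cu/k .
\end{equation}
Expanding $\tilde X=Z^x+\xi$ in \eqref{eq:mean} and using H\"older's inequality, we get
\begin{equation}\label{eq:n}
|n-ux|\le C\|\xi\|_2\big(\sqrt u+\|\xi\|_2+\|\xi\|_4^2\big).
\end{equation}
Let $N=\|\xi\|_4^4$. As in the proof of Lemma~\ref{lem:basic}, we have pathwise $\frac14\frac{\dd}{\dd t}\xi^4\le-(k-1)\xi^4+3(g(x)-\eta+n)^2$. By \eqref{eq:n}, $n^2\le Cu+C\|\xi\|_2^2(1+N)$. Hence, in integrated form at positive times,
\[
\dot N\le\big(-4(k-1)+C\|\xi\|_2^2\big)N+C(u+\cE).
\]
Suppose that $|m|\le R$ on $[t-1,t]$. By \eqref{eq:E}, the quantities $\sup_{[t-1,t]}\cE$, $k\int_{t-1}^t\|\xi\|_2^2$ and $\int_{t-1}^tN$ are all at most $C(u+\cE_{t-1})$. The same bound therefore holds for $N_s$ at some time $s\in(t-1,t-\frac12]$. We apply Gr\"onwall's lemma from this time and use $e^{-2(k-1)}\le C/k$. This gives
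\begin{equation}\label{eq:N}
N_t\le Ce^{C\cE_{t-1}/k}\ \frac{u+\cE_{t-1}}k .
\end{equation}

(1) We have $u\le C\sqrt u\le C\sqrt{\eps k}$, so $\cE_0\le2\Var(\mu_0)+Cu\le C\rho\sqrt k$. By \eqref{eq:E},
\[
\sup_{[0,T]}\cE\le C\rho\sqrt k,\qquad \int_I\|\xi\|_2^2\le\frac{C\rho}{\sqrt k},\qquad \int_I\|\xi\|_4^4\le C\rho\sqrt k .
\]
The Cauchy-Schwarz inequality gives $\int_I\|\xi\|_2\|\xi\|_4^2\le C\rho$. The first claim now follows from \eqref{eq:n} and $|u-\bar u|\le\eps$, and the second from \eqref{eq:N}.

(2) By \eqref{eq:basic}, $|m_t|\le R_0$ after a time that is uniform on bounded sets. Then \eqref{eq:E} and \eqref{eq:N} give $\limsup(\cE+N)\le Cu/k$. From \eqref{eq:xi} we also have
\begin{align*}
\tfrac12\tfrac{\dd}{\dd t}\|\xi\|_2^2&\le-(k-1)\|\xi\|_2^2+\|\xi\|_2\big(\|\eta\|_2+C\sqrt u\big),\\
\tfrac c2\tfrac{\dd}{\dd t}\|\eta\|_2^2&\le-b\|\eta\|_2^2+\|\xi\|_2\|\eta\|_2 .
\end{align*}
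As $\limsup\|\eta\|_2\le C\sqrt u$, the first line yields $\limsup\|\xi\|_2\le C\sqrt u/k$. The second line then yields the same bound for $\eta$. Finally \eqref{eq:n} gives $\limsup|n-ux|\le Cu/k$, and $\limsup\Var(\mu_t)\le Cu\le C\sqrt{\eps k}$.
\end{proof}

Let $\cM_\rho$ be the set of $\mu\in\cP_2$ such that $|m(\mu)|\le R$ and such that the first marginal of $\tilde\mu$ is within distance $\rho$ of $\mathcal N(0,u)$ for the Wasserstein distance of order $4$. It is closed in $\cP_2$, by lower semicontinuity of this distance. Whenever we use $\cM_\rho$ we assume $\eps\le\rho\le1$. For $(X,Y)$ of law $\mu\in\cM_\rho$ we then have
\begin{equation}\label{eq:M}
\begin{gathered}
\|\tilde X\|_4\le C\min\big(1,\sqrt{\rho k}\big),\qquad |\E[\tilde X^2]-\bar u|\le C\rho,\\
|V(\mu)-F(m(\mu))|\le C\rho .
\end{gathered}
\end{equation}
Since fourth moments of $X$ are bounded on $\cM_\rho$, the map $V$ is Lipschitz there.

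\begin{lemma}\label{lem:trap}
Let $A$ be a compact, invariant, asymptotically stable set of $\phi$, and let $\cK$ be a compact subset of its basin. Take $R$ so large that $A$ and the forward orbit of $\cK$ lie in the ball of radius $R-2$. For every $\rho\in(0,1]$ there exist $\eps_0,\rho_0,T_1>0$ such that, if $\eps\le\eps_0$ and \eqref{eq:basin} holds, then
\[
\mu_t\in\cM_\rho\quad\text{and}\quad\dist(m_t,A)\le\rho\qquad\text{for all }t\ge T_1 .
\]
\end{lemma}

\begin{proof}
Decreasing $\rho$ and enlarging $\cK$, we may assume that $\cK$ contains the closed $\rho$-neighborhood of $A$ and that its forward orbit lies in the ball of radius $R-1$. Choose $T_1\ge1$ such that $\phi_t(\cK)$ is within $\rho/2$ of $A$ for $t\ge T_1$. Let $\eps_0\le\rho_0^2$.

Suppose that $m_s\in\cK$ and that $|m|\le R$ on $[0,s]$. If $\rho_0$ is small, Lemma~\ref{lem:gauss}(1) and Gr\"onwall's lemma give $|m_{s+t}-\phi_t(m_s)|\le\rho/2$ for $t\le2T_1$, up to the exit time from the ball of radius $R$. So there is no exit before time $s+2T_1$, and $m$ is within $\rho$ of $A$ on $[s+T_1,s+2T_1]$. In particular $m_{s+T_1}\in\cK$. We apply this for $s=0,T_1,2T_1,\dots$ Finally $\|\xi_t\|_4^4\le C\rho_0\le\rho^4$ for $t\ge1$, if $\rho_0$ is small.
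\end{proof}

\section{Comparison of solutions and contraction near hyperbolic attractors}\label{sec:compare}

\subsection{Decoupling of the mean and the centered law}
We consider the linear system
\begin{equation}\label{eq:lin}
\dot P=(1-h)P-Q-k\tilde P+f,\qquad c\dot Q=P-bQ,
\end{equation}
with $h=\frac13(X^2+XX'+X'^2)$, in two situations.
\begin{itemize}
\item[(a)] $(X,Y)$ and $(X',Y')$ solve \eqref{eq:MV} with the same Brownian motion, $(P,Q)$ is their difference and $f=0$.
\item[(b)] $(X,Y)=(X',Y')$ solves \eqref{eq:MV}, $f\in L^2(0,\infty)$ is deterministic and $(P,Q)$ is a bounded solution of \eqref{eq:lin}.
\end{itemize}
Case (b) is needed only in Section~\ref{sec:generic}. We write $w=\E[(P,Q)]$ and $\Delta^2=\|\tilde P\|_2^2+c\|\tilde Q\|_2^2$.

\begin{lemma}\label{lem:lin}
In both cases, as long as $\mu_t$ and $\mu'_t$ belong to $\cM_\rho$,
\begin{gather}
\tfrac{\dd}{\dd t}\Delta^2+2\beta\Delta^2+\kappa\|\tilde P\|_2^2\le C\rho|w|^2,\label{eq:Delta}\\
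|\dot w-DF(m)w|\le C\big(\rho+|m-m'|\big)|w|+C\sqrt{\rho\kappa}\,\|\tilde P\|_2+|f| .\label{eq:w}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:M}, $\Var(h)\le C\rho\kappa$, so that $|\Cov(h,P)|\le C\sqrt{\rho\kappa}\,\|\tilde P\|_2$. From \eqref{eq:lin},
\[
\tfrac12\tfrac{\dd}{\dd t}\Delta^2=-\beta\Delta^2-\kappa\|\tilde P\|_2^2-\E[h\tilde P^2]-\E[P]\,\Cov(h,P).
\]
Since $h\ge0$, Young's inequality gives \eqref{eq:Delta}. Taking expectations in \eqref{eq:lin}, we get
\[
\dot w=\begin{pmatrix}1-\E[h]&-1\\ 1/c&-\beta\end{pmatrix}w+\begin{pmatrix}f-\Cov(h,P)\\0\end{pmatrix}.
\]
This matrix becomes $DF(m)$ when $\E[h]$ is replaced by $x^2+\bar u$. Now
\[
\E[h]=\tfrac13(x^2+xx'+x'^2)+\tfrac12\big(\E[\tilde X^2]+\E[\tilde X'^2]\big)-\tfrac16\|\tilde X-\tilde X'\|_2^2 .
\]
The first two terms add up to $x^2+\bar u+O(\rho+|m-m'|)$. The third vanishes in case (b). In case (a) we have $|w|\le2R$, and $\|\tilde P\|_2^2|w|\le C\sqrt{\rho\kappa}\,\|\tilde P\|_2$ by \eqref{eq:M}. This proves \eqref{eq:w}.
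\end{proof}

For two solutions of \eqref{eq:MV} we write $w_t=m_t-m'_t$, $W_t=W(\mu_t,\mu_t')$ and $\tilde W_t=W(\tilde\mu_t,\tilde\mu'_t)$. Then $W_t^2=|w_t|^2+\tilde W_t^2$.

\begin{lemma}\label{lem:compare}
If two solutions stay in $\cM_\rho$ on $[0,T]$, then for $t\le T$
\begin{gather}
\tilde W_t^2\le e^{-2\beta t}\tilde W_0^2+C\rho\sup_{s\le t}|w_s|^2,\label{eq:c0}\\
\tilde W_t\le e^{-\beta t}\tilde W_0+C_T\sqrt\rho\,W_0,\label{eq:c1}\\
|w_t-D\phi_t(m_0)w_0|\le C_T\big(\sqrt\rho+|w_0|\big)W_0 .\label{eq:c2}
\end{gather}
Here $C_T$ depends on $T$, while $C$ does not.
\end{lemma}

\begin{proof}
Couple the initial values optimally, so that $\Delta_0=\tilde W_0$ and $\Delta_t\ge\tilde W_t$. Then \eqref{eq:Delta} gives \eqref{eq:c0}. Since $|w_t|\le e^TW_0$, it also gives \eqref{eq:c1} and $\kappa\int_0^T\|\tilde P\|_2^2\le C_TW_0^2$.

By \eqref{eq:M}, both means stay within $C_T\rho$ of the planar orbits with the same starting points. Hence $|w_t|\le C_T(|w_0|+\rho)$, and \eqref{eq:w} yields
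\[
\int_0^T|\dot w_t-DF(\phi_t(m_0))w_t|\dd t\le C_T\big(\sqrt\rho+|w_0|\big)W_0 .
\]
Variation of constants gives \eqref{eq:c2}.
\end{proof}

For $A$ as in Lemma~\ref{lem:trap}, let $\cT_\rho(A)$ be the set of laws whose whole forward orbit lies in $\cM_\rho$ and has its mean within $\rho$ of $A$. This set is closed and forward invariant. By Lemma~\ref{lem:trap}, solutions satisfying \eqref{eq:basin} belong to it at time $T_1$.

\begin{lemma}\label{lem:sink}
Let $z$ be a hyperbolic sink of $F$ and $\cK$ a compact subset of its basin. If $\eps$ and $\rho_0$ are small, the solutions satisfying \eqref{eq:basin} converge to a stationary law.
\end{lemma}

\begin{proof}
Choose $T$ with $\|D\phi_T(z)\|\le\frac14$ and $e^{-\beta T}\le\frac14$. By \eqref{eq:c1} and \eqref{eq:c2}, $S_T$ has Lipschitz constant at most $\frac12+C_T\sqrt\rho$ on $\cT_\rho(\{z\})$. For small $\rho$ it is a contraction. Its unique fixed point is stationary, because $S_t$ commutes with $S_T$, and it attracts $\cT_\rho(\{z\})$.
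\end{proof}

\subsection{The return map near a hyperbolic cycle}
A solution need not be Lipschitz in time for $W$, so the return map is not obviously a contraction. We will see that it is enough for one of the two solutions being compared to be Lipschitz.

\begin{proof}[Proof of Theorem~\ref{th:cycle}(2)]
We may assume $\gamma\subset\cK$. Write $T=T_\gamma$ and $\lambda_1=\min(\lambda,\beta)$. We choose first $\rho$ small, and then $\eps_0,\rho_0,T_1$ by Lemma~\ref{lem:trap} with $A=\gamma$.

\smallskip\noindent\textbf{Step 1: the return map.}
The matrix $D\phi_T(\gamma_0)$ fixes $F(\gamma_0)$ and has a unit eigenvector $v$ with eigenvalue $e^{-\lambda T}$. Let $\ell$ be the linear form with $\ell(v)=0$ and $\ell(F(\gamma_0))=1$. Fix a closed segment $\Sigma\subset\gamma_0+\R v$ centered at $\gamma_0$, so short that $|z-\gamma_0|\le C\dist(z,\gamma)$ on $\Sigma$. Let $\cS$ be the closed set of laws in $\cT_\rho(\gamma)$ whose mean lies in $\Sigma$.

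For $\mu_0\in\cS$, \eqref{eq:M} gives
\begin{equation}\label{eq:C1}
|m_t-\gamma_t|+|\dot m_t-\dot\gamma_t|\le C\rho,\qquad 0<t\le2T .
\end{equation}
So on a fixed interval around $T$, the function $t\mapsto\ell(m_t-\gamma_0)$ has derivative at least $\frac12$ and a unique zero $\tau(\mu_0)=T+O(\rho)$. This defines a map $\cR\mu_0=\mu_{\tau(\mu_0)}$ from $\cS$ to $\cS$. In the same way, every solution issued from $\cT_\rho(\gamma)$ reaches $\cS$ before time $2T$.

Let $\mu_0,\mu_0'\in\cS$, with return times $\tau,\tau'$. Then $w_0\in\R v$ and $|w_0|\le C\rho$. By Lemma~\ref{lem:compare},
\[
|w_\tau-e^{-\lambda T}w_0|\le C\sqrt\rho\,W_0,\qquad \tilde W_\tau\le e^{-\beta T}\tilde W_0+C\sqrt\rho\,W_0 .
\]
It follows that
\begin{equation}\label{eq:tau}
|\tau-\tau'|\le2|\ell(m'_\tau-\gamma_0)|=2|\ell(w_\tau)|\le C\sqrt\rho\,W_0 .
\end{equation}
If $t\mapsto\mu'_t$ is $L$-Lipschitz, we conclude that
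\begin{equation}\label{eq:R}
W(\cR\mu_0,\cR\mu_0')\le W_\tau+L|\tau-\tau'|\le\chi W_0,\qquad \chi=e^{-\lambda_1T}+C(1+L)\sqrt\rho .
\end{equation}

\smallskip\noindent\textbf{Step 2: a Lipschitz solution.}
Take $(X_0,Y_0)=\gamma_0+Z_0$. Its variance is at most $Cu\le C\sqrt{\eps k}$, so \eqref{eq:basin} holds for small $\eps$. Here $\cE_0=0$, and \eqref{eq:E0} gives $\sqrt{\cE_s}=O(s)$ as $s\to0$. Also $\dot m$ is bounded near $0$, by Lemma~\ref{lem:basic}. Thus $W(\mu_s,\mu_0)=O(s)$. By \eqref{eq:basic} there is $L'<\infty$ such that $W(\mu_{T_1+s},\mu_{T_1})\le L's$ for small $s$.

We apply \eqref{eq:c0} to the solutions issued from these two laws. Their means differ by at most $Cs$, by \eqref{eq:M}. Hence
\[
W(\mu_{t+s},\mu_t)^2\le\big(e^{-2\beta(t-T_1)}L'^2+C\big)s^2,\qquad t\ge T_1 .
\]
So this solution is $L$-Lipschitz at large times, with a constant $L$ that does not depend on $\rho$, $k$ or $u$. With this $L$, we take $\rho$ so small that $\chi\le e^{-\lambda'\tau}$ for every return time $\tau$.

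\smallskip\noindent\textbf{Step 3: the fixed point.}
Take a late passage of this solution through $\cS$. Its iterates under $\cR$ have $L$-Lipschitz orbits, so they form a Cauchy sequence by \eqref{eq:R}. The limit $\nu_0\in\cS$ has an $L$-Lipschitz orbit $(\nu_t)$, and $\cR\nu_0=\nu_0$ by \eqref{eq:R} again. Let $T'=\tau(\nu_0)$. From \eqref{eq:C1} and transversality,
\begin{equation}\label{eq:transv}
\dist(t,T'\mathbb Z)\le C\dist(m(\nu_t),\Sigma),
\end{equation}
so $T'$ is the minimal period.

By periodicity, the bounds of Lemma~\ref{lem:gauss}(2) on $W(\tilde\nu_t,q_0)$ and on $\dot m-F(m)$ hold at all times. Write $m(\nu_0)=\gamma_0+sv$. Both $s$ and $T'-T$ are $O(\rho)$, and $m(\nu_0)=\phi_{T'}(m(\nu_0))+O(\eps)$. A Taylor expansion gives
\[
(1-e^{-\lambda T})sv-(T'-T)F(\gamma_0)=O\big(\eps+\rho|s|+\rho|T'-T|\big).
\]
Hence $|s|+|T'-T|\le C\eps$, and \eqref{eq:location} follows by Gr\"onwall's lemma.

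\smallskip\noindent\textbf{Step 4: convergence.}
From here on $\rho$ and $T_1$ are fixed, and constants may depend on them. Let $\mu_0$ satisfy \eqref{eq:basin}, and let $d=\dist_W(\mu_0,\cC)=W(\mu_0,\nu_{s_0})$. The solution reaches $\cS$ at a time $t_0\le T_1+2T$, and $W(\mu_t,\nu_{s_0+t})\le Cd$ for $t\le t_0$. By \eqref{eq:transv}, $s_0+t_0$ is within $Cd$ of $T'\mathbb Z$. Hence $W(\mu_{t_0},\nu_0)\le Cd$.

Let $t_{i+1}=t_i+\tau(\mu_{t_i})$. By \eqref{eq:R} and \eqref{eq:tau},
\[
W(\mu_{t_i},\nu_0)+|t_{i+1}-t_i-T'|\le C\chi^id .
\]
So $iT'-t_i$ converges to some $\theta$, with an error at most $C\chi^id$. For $t\in[t_i,t_{i+1}]$,
\[
W(\mu_t,\nu_{t+\theta})\le e^{2T}W(\mu_{t_i},\nu_0)+L|iT'-t_i-\theta|\le C\chi^id\le Ce^{-\lambda't}d .
\]
Finally $s_0=\theta+O(d)$ modulo $T'$, which gives \eqref{eq:rate} for $t\le t_0$.
\end{proof}

\section{Invariant cones and the Poincar\'e-Bendixson theorem}\label{sec:PB}

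\subsection{The planar flow away from its hyperbolic attractors}
The scalar product $\langle z,F(z)\rangle=(1-\bar u)x^2-x^4/3+ay-by^2$ is negative for large $|z|$. So $\phi$ has a compact global attractor $\cA$. We call \emph{hyperbolic attractor} a hyperbolic sink or a hyperbolic attracting periodic orbit. Let $\Lambda$ be the set of points of $\cA$ that lie in the basin of no hyperbolic attractor. It is compact and invariant.

\begin{lemma}\label{lem:planar}
There exist $T,\vartheta>0$ with $e^{-\beta T}+2\vartheta<1$, and a compact neighborhood $\cU$ of $\Lambda$, such that
\[
|D\phi_T(z)v|\ge(e^{-\beta T}+5\vartheta)|v|\qquad\text{for all }z\in\cU,\ v\in\R^2 .
\]
If $\Lambda$ is empty we take $\cU=\emptyset$.
\end{lemma}

\begin{proof}
By compactness it suffices to find $T$ such that $|D\phi_T(z)v|>e^{-\beta T}$ for all $z\in\Lambda$ and $|v|=1$. We use the standard passage from invariant measures to uniform bounds (compare \cite{Schr}).

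The flow lifts to the compact set $\Lambda\times\{|v|=1\}$. The quantity $\log|D\phi_t(z)v|$ is the integral, along the lifted orbit, of $\psi(z,v)=\langle v,DF(z)v\rangle$. If no $T$ works, there are arbitrarily long orbit segments on which the average of $\psi$ is at most $-\beta$. A limit point of their occupation measures is an invariant probability measure under which $\psi$ has mean at most $-\beta$. By the theorems of Birkhoff and Poincar\'e, there is then a pair $(z,v)$ such that $z\in\Lambda$ is recurrent and
\[
\lim_{t\to\infty}\tfrac1t\log|D\phi_t(z)v|\le-\beta .
\]
In the plane, a recurrent point is periodic or is an equilibrium. If $z$ is periodic, its orbit has a negative Floquet exponent. It is then a hyperbolic attractor, which is excluded.

If $z=(x,y)$ is an equilibrium, then $DF(z)$ has an eigenvalue with real part at most $-\beta$. But
\[
DF(z)+\beta I=\begin{pmatrix}1-\bar u-x^2+\beta&-1\\1/c&0\end{pmatrix}
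\]
has determinant $1/c>0$, so the real parts of its two eigenvalues have the same sign. Both eigenvalues of $DF(z)$ thus have real part at most $-\beta$. So $z$ is a hyperbolic sink, which is also excluded.
\end{proof}

\subsection{The cone condition}
Take $R=R_0$, and let $\cM^*_\rho$ be the closed set of $\mu\in\cM_\rho$ such that $W(\tilde\mu,q_0)\le\rho$. By \eqref{eq:basic} and Lemma~\ref{lem:gauss}(2), every solution eventually stays in $\cM_\rho^*$ when $\eps$ is small.

\begin{lemma}\label{lem:cone}
There exist $\rho,\alpha,C>0$ with the following property. Suppose that two solutions stay in $\cM^*_\rho$ on $[0,t]$, that $m_s\in\cU$ for $s\in[0,t]$, and that $|w_t|\le\tilde W_t$. Then $W_s\le Ce^{-\alpha s}$ for all $s\in[0,t]$.
\end{lemma}

\begin{proof}
We first show that, on a time interval of length $T$,
\begin{equation}\label{eq:cone}
|w_0|>\tilde W_0\quad\Longrightarrow\quad|w_T|>\tilde W_T .
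\end{equation}
Choose $r>0$ and then $\rho$ such that $C_T(\sqrt\rho+r)\le\vartheta$. If $\tilde W_0<|w_0|\le r$, then $W_0\le2|w_0|$, and Lemmas~\ref{lem:compare} and~\ref{lem:planar} give
\[
|w_T|\ge(e^{-\beta T}+3\vartheta)|w_0|>(e^{-\beta T}+2\vartheta)|w_0|\ge\tilde W_T .
\]
If $|w_0|>r$, we use $|w_T|\ge|\phi_T(m_0)-\phi_T(m_0')|-C_T\rho$. As $\phi_T$ is injective, the first term is bounded below by a positive number that does not depend on $\rho$. For small $\rho$ we get $|w_T|>2\rho\ge\tilde W_T$. This proves \eqref{eq:cone}.

By \eqref{eq:cone} and backward induction, $|w_s|\le\tilde W_s$ at all times $s=t-iT\ge0$, $i\in\mathbb N$. At these times $W_s\le2\tilde W_s$. By \eqref{eq:c1}, from one of them to the next, $\tilde W$ is multiplied by at most $e^{-\beta T}+2\vartheta=:e^{-\alpha T}$. Since $\cM_\rho^*$ has bounded diameter, we conclude by using \eqref{eq:basic} for the intermediate times.
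\end{proof}

\subsection{Limit sets}
\begin{proof}[Proof of Theorem~\ref{th:PB}]
By compactness of $[0,U]$, it is enough to prove the alternative for a fixed $\bar u$ and small $\eps$. Let $\mu_0\in\cP_2$ and $\Omega=\omega(\mu_0)$. By Lemma~\ref{lem:basic}, $\Omega$ is nonempty, compact and connected, and $S_t\Omega=\Omega$ for all $t\ge0$.

\smallskip\noindent\textbf{Step 1: localization.}
There are finitely many closed balls $\cK_1,\dots,\cK_p$, each contained in the basin of a hyperbolic attractor, such that $\cU\cup\bigcup_i\cK_i$ is a neighborhood of $\cA$. For any given $\rho_0$ and for small $\eps$, Lemmas~\ref{lem:basic} and~\ref{lem:gauss}(2) show that eventually $|m_t|\le R_0$ and $\Var(\mu_t)\le\rho_0\sqrt k$. By Lemma~\ref{lem:trap} with $A=\cA$, the mean eventually stays in this neighborhood. The threshold on $\eps$ does not depend on $\mu_0$.

If $m_t$ visits some $\cK_i$ at arbitrarily large times, then $\Omega$ is a stationary law or a cycle, by Lemma~\ref{lem:sink} or Theorem~\ref{th:cycle}(2). Otherwise, after a shift of time, $m_t\in\cU$ and $\mu_t\in\cM_\rho^*$ for all $t\ge0$, with $\rho$ given by Lemma~\ref{lem:cone}. We assume this from now on. Then $\Omega\subset\cM_\rho^*$ and $m(\Omega)\subset\cU$.

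\smallskip\noindent\textbf{Step 2: $\Omega$ carries a planar flow.}
Let $\nu,\nu'\in\Omega$ satisfy $|m(\nu)-m(\nu')|\le W(\tilde\nu,\tilde\nu')$. For every $t$, they are the values at time $t$ of two solutions lying in $\Omega$. Lemma~\ref{lem:cone} gives $W(\nu,\nu')\le Ce^{-\alpha t}$, so $\nu=\nu'$. Therefore
\[
W(\nu,\nu')\le\sqrt2\,|m(\nu)-m(\nu')|\qquad\text{for all }\nu,\nu'\in\Omega .
\]
The formula $G(m(\nu))=V(\nu)$ thus defines a Lipschitz vector field on $m(\Omega)$. We extend it to a Lipschitz field $G$ on $\R^2$. By \eqref{eq:mean}, the homeomorphism $m:\Omega\to m(\Omega)$ conjugates $S_t$ to the flow of $G$. The maps $V$ and $G\circ m$ are Lipschitz on $\cM_\rho$ and agree on $\Omega$, so
\begin{equation}\label{eq:asympt}
\dot m_t-G(m_t)\longrightarrow0\qquad\text{as }t\to\infty .
\end{equation}

\smallskip\noindent\textbf{Step 3: the mean meets $m(\Omega)$ at times $t_i\to\infty$.}
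Choose $\nu^i\in\Omega$ with $m(S_{t_i}\nu^i)=m_{t_i}$. By Lemma~\ref{lem:cone}, $W(\mu_s,S_s\nu^i)\le Ce^{-\alpha s}$ for $s\le t_i$. A limit point $\nu\in\Omega$ of $(\nu^i)$ satisfies this bound for all $s$. Hence $\omega(\nu)=\Omega\ni\nu$, and $m(\nu)$ is a recurrent point of $G$. It is thus an equilibrium or a periodic point, and $\Omega$ is a stationary law or a cycle.

\smallskip\noindent\textbf{Step 4: the mean eventually avoids $m(\Omega)$.}
A \emph{transversal} is a compact segment on which the normal component of $G$ does not vanish. We consider Jordan curves $J$ of two kinds. A curve of the first kind is a periodic orbit of $G$ in $m(\Omega)$. A curve of the second kind is an orbit arc in $m(\Omega)$ joining two consecutive and distinct crossing points of a transversal, closed up by the segment between them.

We claim that $m(\Omega)$ cannot meet both components of $\R^2\setminus J$. At large times $m_t$ avoids the part of $J$ that is an orbit. By \eqref{eq:asympt}, it can cross the segment only in the direction of $G$, that is, from one given component to the other. So $m_t$ eventually stays in one component, whose closure contains $m(\Omega)$. This proves the claim.

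For a curve of the second kind, the past and the future of the orbit arc lie in different components, as in the classical proof of the Poincar\'e-Bendixson theorem. By the claim there is no such curve. Thus \emph{each orbit in $m(\Omega)$ meets each transversal in at most one point.}

If an orbit in $m(\Omega)$ accumulates, forward or backward in time, on a point where $G\ne0$, then it crosses a transversal through this point infinitely often. It is therefore periodic. So alternative (2) holds if $m(\Omega)$ contains no periodic orbit.

Suppose finally that $m(\Omega)$ contains a periodic orbit $J_0$ and is not equal to it. Take a transversal centered at $z_0\in J_0$. As $m(\Omega)$ is connected and invariant, this transversal contains distinct points $z_i\in m(\Omega)$ converging to $z_0$. For large $i$ the orbit of $z_i$ returns to the transversal, so it is periodic and meets the transversal only at $z_i$. Among three such points, the orbit of the middle one separates the other two. This contradicts the claim. Hence $m(\Omega)=J_0$ and $\Omega$ is a cycle.
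\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cycle}(1)]
The field $F$ does not vanish on $\gamma$. By \eqref{eq:M}, if $\rho\le r$ is small then $V$ does not vanish on $\cT_\rho(\gamma)$, so this set contains no stationary law. By Lemma~\ref{lem:trap} it contains $\omega(\mu_0)$. We conclude by Theorem~\ref{th:PB}.
\end{proof}

\section{Generic oscillations}\label{sec:generic}

In this section the hypotheses of Theorem~\ref{th:generic} are in force. Fix a point $z_1$ with $|z_1-z_*|=1$, and take $R$ as in Lemma~\ref{lem:trap} for $A=\cA$ and $\cK=\{z_1\}$.

The positive definite quadratic form $\Pi(w)=2\int_0^\infty|e^{-tDF(z_*)}w|^2\dd t$ satisfies $D\Pi(w)[DF(z_*)w]=2|w|^2$. Let $\cO=\{z:\Pi(z-z_*)\le r^2\}$, with $r$ so small that $z_1\notin\cO$.

\begin{lemma}\label{lem:source}
One can choose $r$, and then $\rho$, so that the following holds.
\begin{enumerate}
\item Neither an orbit of $\phi$ nor the mean of a solution staying in $\cM_\rho$ can enter $\cO$ from outside.
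\item In cases (a) and (b) of Section~\ref{sec:compare}, suppose that $\mu_t,\mu_t'\in\cM_\rho$ and $m_t,m'_t\in\cO$ for all $t\ge t_0$. Then
\begin{equation}\label{eq:L2}
\int_{t_0}^\infty\big(\Delta_t^2+|w_t|^2\big)\dd t\le C\Delta_{t_0}^2+C\int_{t_0}^\infty f_t^2\dd t .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:M},
\[
\tfrac{\dd}{\dd t}\Pi(m-z_*)\ge2|m-z_*|^2-C|m-z_*|\big(|m-z_*|^2+\rho\big).
\]
This is positive on $\partial\cO$ if $r$ and $\rho/r$ are small. The same computation applies to $\phi$, and (1) follows.

For (2), Lemma~\ref{lem:lin} gives, for small $r$ and $\rho$,
\begin{align*}
\tfrac{\dd}{\dd t}\big(\Delta^2-\Pi(w)\big)&\le-2\beta\Delta^2-\kappa\|\tilde P\|_2^2-\big(2-C(r+\rho)\big)|w|^2\\
&\qquad+C|w|\big(\sqrt{\rho\kappa}\,\|\tilde P\|_2+|f|\big)\\
&\le-2\beta\Delta^2-|w|^2+Cf^2 .
\end{align*}
Hence $\int_{t_0}^t(2\beta\Delta^2+|w|^2)\le\Delta_{t_0}^2+\Pi(w_t)+C\int_{t_0}^\infty f^2$. As $w$ is bounded, this shows that $w$ is square integrable. So $\Pi(w_t)\to0$ along a sequence of times going to infinity, and \eqref{eq:L2} follows.
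\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:generic}]
\textbf{Step 1: the stationary law.}
Existence is known \cite{MQT}, and we include a short argument. For a constant input $j$, \eqref{eq:input} shows that there is a unique invariant law in $\cP_2$, and that its mean voltage $\Phi(j)$ is Lipschitz in $j$. Taking expectations and time averages in \eqref{eq:H} gives $\frac1{12}\Phi(j)^4\le C+2kj\Phi(j)$. So $\Phi(j)=o(j)$ as $|j|\to\infty$, and $\Phi$ has a fixed point $j_*$. The corresponding law $\mu_*$ is stationary.

By Lemmas~\ref{lem:basic} and~\ref{lem:gauss}(2), for small $\eps$ every stationary law belongs to $\cM_\rho$ and satisfies $|F(m)|\le C\eps$. Its mean is then in the interior of $\cO$. By \eqref{eq:L2}, the constant distance between two stationary laws is square integrable in time. So $\mu_*$ is unique.

\smallskip\noindent\textbf{Step 2: the dichotomy.}
Let $\cW$ be the set of initial laws whose solution converges to $\mu_*$. Let $\cB\subset\cP_2$ be bounded. There is a time $t_0$ after which all solutions issued from $\cB$ stay in $\cM_\rho$. Take $\mu_0\in\cB$.

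If $m_t\in\cO$ for all $t\ge t_0$, then $W(\mu_t,\mu_*)$ is square integrable by \eqref{eq:L2}, and it tends to $0$ by \eqref{eq:basic}. Otherwise $m_t\notin\cO$ for all large $t$, by Lemma~\ref{lem:source}(1). In that case $\mu_*\notin\omega(\mu_0)$, and $\omega(\mu_0)$ is a cycle by Theorem~\ref{th:PB}. This proves (1). It also shows that
\[
\cW\cap\cB=\{\mu_0\in\cB:\ m_t\in\cO\text{ for all }t\ge t_0\},
\]
so $\cW$ is closed. Moreover \eqref{eq:basic} and \eqref{eq:L2}, with an optimal coupling at time $t_0$, give
\begin{equation}\label{eq:L2W}
\int_0^\infty W(\mu_t,\mu'_t)^2\dd t\le C_\cB\,W(\mu_0,\mu_0')^2\qquad\text{for }\mu_0,\mu_0'\in\cW\cap\cB .
\end{equation}

Let us check that $\cW\neq\cP_2$. Start from the Dirac mass at $z_1$. By Lemma~\ref{lem:trap}, the solution stays in $\cM_\rho$ after a time $T_1$ that does not depend on $\eps$. By Lemma~\ref{lem:gauss}(1), $m_{T_1}$ tends to $\phi_{T_1}(z_1)\notin\cO$ as $\eps\to0$. So this law is not in $\cW$ when $\eps$ is small.

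Under the hypothesis of (3), the basin of the periodic orbit of $F$ is $\R^2\setminus\{z_*\}$, by the classical Poincar\'e-Bendixson theorem. A solution starting outside $\cW$ eventually satisfies \eqref{eq:basin} with $\cK=\{|z|\le R_0\}\setminus\operatorname{int}\cO$. So (3) follows from Theorem~\ref{th:cycle}(2).

\smallskip\noindent\textbf{Step 3: an analytic equation for $\cW$.}
From now on $k$ and $u>0$ are fixed, and constants may depend on them and on the initial laws. Let $\bbH=L^2(0,\infty)$. For $\zeta\in\bbH$ and $\mu\in\cP_2$, set
\[
\mathcal G_\mu(\zeta)(t)=\E[X_t^\zeta]-j_*,
\]
where $(X^\zeta,Y^\zeta)$ has initial law $\mu$ and solves the equation with input $j_*+\zeta$. This expression is affine in $\mu$. By Lemma~\ref{lem:analytic}, $\mathcal G_\mu$ is a real analytic map from $\bbH$ to $\bbH$.

A law $\mu$ belongs to $\cW$ if and only if $\mathcal G_\mu$ has a fixed point in $\bbH$. Indeed, if $\mu\in\cW$ then $t\mapsto x_t-j_*$ is a fixed point, and it lies in $\bbH$ by \eqref{eq:L2W}. Conversely, a fixed point defines a solution of \eqref{eq:MV}, which converges to $\mu_*$ by \eqref{eq:input}.

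Fix $\mu^0\in\cP_2$ and $\mu^1\notin\cW$. Let $\mu^s=(1-s)\mu^0+s\mu^1$ and $\cB=\{\mu^s:0\le s\le1\}$. The set $I=\{s\in[0,1]:\mu^s\in\cW\}$ is closed. It consists of the $s\in[0,1]$ for which the analytic map
\[
\Psi(s,\zeta)=\zeta-(1-s)\mathcal G_{\mu^0}(\zeta)-s\,\mathcal G_{\mu^1}(\zeta)
\]
has a zero $\zeta^s$. By \eqref{eq:L2W}, the map $s\mapsto\zeta^s$ is continuous from $I$ to $\bbH$.

\smallskip\noindent\textbf{Step 4: the differential has a left inverse.}
Let $s_0\in I$, let $(X,Y)$ be the solution of \eqref{eq:MV} issued from $\mu^{s_0}$, and let $\mathcal D=\partial_\zeta\Psi(s_0,\zeta^{s_0})$. Fix $\zeta\in\bbH$. By \eqref{eq:PQ}, the difference quotients of the process in the direction $\zeta$ converge pathwise to the solution of
\[
\dot P=(1-k-X^2)P-Q+k\zeta,\qquad c\dot Q=P-bQ,\qquad P_0=Q_0=0 .
\]
By \eqref{eq:input} they are bounded by $C\|\zeta\|_\bbH$. Hence $\mathcal D\zeta=\zeta-\E[P]$, and $(P,Q)$ solves \eqref{eq:lin} in case (b), with $f=k\mathcal D\zeta$.

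We have $\frac12\frac{\dd}{\dd t}\E|(P,Q)|^2\le\E[P^2]+|f|\,|\E[P]|$. So $\E|(P_t,Q_t)|^2\le C\|f\|_\bbH^2$ for $t\le t_0$. For $t\ge t_0$ we use \eqref{eq:L2}. Together these give $\|\E[P]\|_\bbH\le C\|f\|_\bbH$, and thus
\[
\|\zeta\|_\bbH\le C\|\mathcal D\zeta\|_\bbH .
\]
As $\bbH$ is a Hilbert space, $\mathcal D$ has a bounded left inverse $\mathcal L$.

\smallskip\noindent\textbf{Step 5: analytic continuation.}
By the analytic implicit function theorem, the zeros of $\mathcal L\Psi$ near $(s_0,\zeta^{s_0})$ form an analytic curve $s\mapsto\zeta(s)$. By the continuity obtained in Step 3, $\zeta^s=\zeta(s)$ for $s\in I$ close to $s_0$. So, in a neighborhood of $s_0$ in $[0,1]$, the set $I$ is the zero set of the real analytic function $s\mapsto\|\Psi(s,\zeta(s))\|_\bbH^2$.

Each point of $I$ is therefore either isolated in $I$ or interior to $I$, relatively to $[0,1]$. The set of accumulation points of $I$ is thus open and closed in $[0,1]$. It does not contain $1$, so it is empty and $I$ is finite. Since $\mu^s\to\mu^0$ as $s\to0$, the open set $\cP_2\setminus\cW$ is dense. This proves (2).
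\end{proof}

\appendix
\section{Analyticity of the response}

\begin{lemma}\label{lem:analytic}
Let $u>0$ and $\mu\in\cP_2$. Then $\mathcal G_\mu$ maps $\bbH$ to $\bbH$, and it extends to a holomorphic map from the complexification $\bbH_{\mathbb C}$ to itself.
\end{lemma}

\begin{proof}
Write $(X,Y)$ for the solution with the constant input $j_*$. By \eqref{eq:input}, its second moment is bounded in time and $\mathcal G_\mu(0)$ decays exponentially. Moreover the function $\varphi_t(z)=\E[X_t\mid(X_0,Y_0)=z]$ is $e^{-\beta t}$-Lipschitz.

Adding $\zeta$ to the input amounts to adding the drift $\varkappa\zeta$ to $B$, where $\varkappa=\sqrt{k/(2u)}$. By the Cameron-Martin formula,
\begin{equation}\label{eq:CM}
\mathcal G_\mu(\zeta)(t)=\mathcal G_\mu(0)(t)+\E\big[X_t(M_t-1)\big],
\end{equation}
where $M_t=\exp\big(\varkappa\int_0^t\zeta\dd B-\frac{\varkappa^2}2\int_0^t\zeta^2\dd s\big)$. We take \eqref{eq:CM} as the definition of $\mathcal G_\mu(\zeta)$ for complex $\zeta$. The process $M$ is still a martingale, with $\dd M=\varkappa\zeta M\dd B$ and $\E|M_t|^2\le e^{\varkappa^2\|\zeta\|_\bbH^2}$.

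For an integer $0\le i<t$, let $t_i=\min(i+1,t)$. By the Markov property, and since the increments of $M$ are centered,
\[
\E\big[X_t(M_t-1)\big]=\sum_{0\le i<t}\E\Big[\big(\varphi_{t-t_i}(X_{t_i},Y_{t_i})-\varphi_{t-t_i}(0)\big)(M_{t_i}-M_i)\Big].
\]
The Cauchy-Schwarz inequality and the It\^o isometry then give
\[
\big|\E\big[X_t(M_t-1)\big]\big|\le Ce^{\varkappa^2\|\zeta\|_\bbH^2/2}\sum_{0\le i<t}e^{-\beta(t-i)}\|\zeta\|_{L^2(i,i+1)},
\]
where $C$ depends on $k$, $u$ and $\mu$. By Young's convolution inequality, $\mathcal G_\mu$ maps bounded subsets of $\bbH_{\mathbb C}$ to bounded subsets of $\bbH_{\mathbb C}$ and of $L^\infty(0,\infty)$.

For fixed $t$, \eqref{eq:CM} is holomorphic in $\zeta$ along every complex line. By the theorems of Fubini and Morera, so is $\int_0^\infty\psi_t\,\mathcal G_\mu(\zeta)(t)\dd t$ for every compactly supported $\psi\in\bbH_{\mathbb C}$. By density and local boundedness this holds for all $\psi\in\bbH_{\mathbb C}$. A locally bounded map between complex Banach spaces that is weakly holomorphic along lines is holomorphic \cite[Appendix~A]{PT}, and the proof is complete.
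\end{proof}

\end{document}
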